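\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\eps{\varepsilon}
\newcommand\G{\Gamma}
\newcommand\per{\operatorname{per}}
\newcommand\rk{\operatorname{rk}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\PSL{\mathrm{PSL}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{The period and number of covering systems in lattices and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1952, Erd\H{o}s asked how many minimal covering systems of size $n$ there are. Simpson showed that such a system has period at most $2^{n-1}$, and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba found the logarithm of their number asymptotically.

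We take both problems beyond the integers. For every $d\ge2$ we determine the number of minimal covers of $\Z^d$ by $n$ cosets up to a factor $e^{O(n)}$: it is $2^{dn^2/8}$ when $d$ is even, and $2^{(d^2-1)n^2/(8d)}\,n!$ when $d$ is odd. We also prove that a minimal cover of an arbitrary group by $n$ cosets is lifted from a quotient of order at most
\[ 2^{2^{n-1}-1}, \]
which is best possible for every $n$, and that a non-abelian free group of finite rank has $2^{\Theta(2^n)}$ such covers. For the integers, our method gives a short new proof of the known count.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cover} of a group $G$ is a finite collection of left cosets whose union is $G$, and it is \emph{minimal} if none of them can be omitted. The covers of $\Z$ are the covering systems of Erd\H{o}s~\cite{E50}. Covers of general groups go back to Neumann~\cite{N}, who showed that the subgroups in a minimal cover of size $n$ have finite index, bounded in terms of $n$. Covers of the lattice $\Z^d$ have been studied, for example, in~\cite{CM,CK,DGWWX,FPR}.

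Write $c_n(G)$ for the number of minimal covers of $G$ of size $n$; by Neumann's theorem, it is finite if $G$ is finitely generated. The \emph{kernel} of a cover $\cA$ is the largest normal subgroup $N$ of $G$ contained in all of its subgroups, and the \emph{period} of $\cA$ is $\per(\cA):=|G:N|$. Thus $G/N$ is the smallest quotient on which $\cA$ is defined, and when $G=\Z$ the period is the least common multiple of the moduli. This paper is about two questions:
\[\textup{How many minimal covers of size $n$ does a group have, and how large can their period be?}\]

For the integers, the counting problem was raised by Erd\H{o}s~\cite{E52}. Simpson~\cite{S} proved that the period is at most $2^{n-1}$, and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST} proved that\footnote{We write $\ln$ for the natural logarithm, and $\log$ for the logarithm to base $2$.}
\begin{equation}\label{eq:Z}
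\ln c_n(\Z)=\bigg(\frac{4\sqrt\tau}{3}+o(1)\bigg)\frac{n^{3/2}}{(\ln n)^{1/2}},\qquad\text{where}\qquad \tau=\sum_{t\ge1}\Big(\ln\frac{t+1}{t}\Big)^2.
\end{equation}
Their proof represents arithmetic progressions as axis-parallel faces of a box. This representation is lost already in $\Z^2$, and the answer turns out to be of a different kind. For $d\ge2$, set
\[\theta=\theta(d):=\frac{\lfloor d^2/4\rfloor}{d}\qquad\text{and}\qquad \kappa=\kappa(d):=\begin{cases}0&\text{if $d$ is even,}\\ 1&\text{if $d$ is odd.}\end{cases}\]
Our first theorem solves Erd\H{o}s's problem in every higher dimension, precisely enough to show a second-order term that depends on the parity of $d$.

\begin{theorem}\label{thm:lattice}
For each fixed $d\ge2$, the number of minimal covers of\/ $\Z^d$ of size $n$ is
\[c_n(\Z^d)=2^{\theta n^2/2}\,(n!)^{\kappa}\,e^{O(n)}.\]
\end{theorem}

In a general group there are three natural analogues of Simpson's bound. Tomkinson~\cite{T} showed that the intersection of the subgroups in a minimal cover of size $n$ has index at most $n!$. Sambale~\cite{Sam}, extending a theorem of Lettl and Sun~\cite{LS} on abelian groups, recently showed that each individual subgroup has index at most $2^{n-1}$. Both bounds are sharp, but for the period they give only $2^{O(n^22^n)}$. Our second theorem gives the exact answer.

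\begin{theorem}\label{thm:period}
Every minimal cover $\cA$ of size $n$, of any group, satisfies
\[\per(\cA)\le 2^{2^{n-1}-1},\]
and equality is attained for every $n$.
\end{theorem}

The last step of the proof uses a theorem of Mar\'oti~\cite{M}, and hence the classification of finite simple groups. Among the groups with $d$ generators, the free group $F_d$ has the most covers, and we determine the order of the logarithm of their number.

\begin{theorem}\label{thm:free}
There is an absolute constant $K$, and for each $n$ a constant $K_n$, such that
\[2^{(d-1)(2^{n-1}-1)}\le c_n(F_d)\le\min\Big\{2^{Kd2^n},\;K_n\,2^{d(2^{n-1}-1)}\Big\}\]
for all $d\ge2$ and $n\ge1$.
\end{theorem}

Thus the lower bound is sharp up to a constant factor when $n$ is fixed. When $d$ is fixed we have not been able to determine the constant in the exponent. We can, however, count the covers of all abelian groups at once.

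\begin{theorem}\label{thm:abelian}
Up to isomorphism, there are $2^{n^3/12+O(n^2\log^2n)}$ pairs $(G,\cA)$ in which $G$ is an abelian group and $\cA$ is a minimal cover of $G$ of size $n$ with trivial kernel.
\end{theorem}

One construction explains all four formulas. Take a chain $G=\G_0>\G_1>\dots>\G_{n-1}$ in which each subgroup has index $2$ in the previous one. The cosets $\G_{i-1}\setminus\G_i$, together with $\G_{n-1}$, partition $G$, and we still have a minimal cover if we enlarge each $\G_{i-1}\setminus\G_i$ to any coset that avoids the identity. In an abelian group, the number of choices at step $i$ is governed by the number of subgroups of $G/\G_i$. This can be of order $2^{\theta i}i^\kappa$ in $\Z^d$, and roughly $2^{i^2/4}$ if the number of generators is unrestricted. In a free group it is the choice of the chain that matters. These covers are analogues of the \emph{frames} of~\cite{BBMST}, and our main task is to show that general covers cannot do much better.

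\section{The structure of minimal covers}\label{sec:structure}

We will deduce the upper bounds from two structural theorems. Given a non-empty finite set $S$, define the \emph{share} of a coset $C$ in $S$ to be $|C\cap S|/|S|$. The first theorem says that any $i$ cosets which fail to cover an abelian group leave a set in which few cosets have a large share: no more, up to a constant, than there are choices at step $i$ of a frame.

\begin{theorem}\label{thm:share}
For every $d\ge2$ there exists $K=K(d)$ such that the following holds. Let $G$ be a finite abelian group with $d$ generators, and let $\cB$ be a collection of $i$ cosets that does not cover $G$. Then there is a non-empty set $S\subseteq G$, disjoint from every member of $\cB$, such that for every $\eps>0$ at most
\[K\eps^{-(2d+3)}\,2^{\theta i}(i+1)^\kappa\]
cosets have share at least $\eps$ in $S$.
\end{theorem}

Unlike the structural theorem of~\cite{BBMST}, this makes no assumption that the cosets are used efficiently.

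The second theorem needs some notation. Let a group $A$ act on disjoint finite sets $\Omega_1,\dots,\Omega_n$, and call a real function $u$ on their union a \emph{labelling}. For $Z\subseteq\Omega_1\times\dots\times\Omega_n$, let $V(Z,u)$ be the space of real functions on $Z$ spanned by the monomials
\[z\mapsto\prod_{i\in J}u(z_i),\qquad J\subseteq[n].\]
For a subgroup $B\le A$, let $r(Z,B)$ be the maximum of $\dim V(Z,u)$ over all $B$-invariant labellings $u$. The maximum is attained on a dense open set of such labellings, and it can only increase when $B$ is replaced by a subgroup.

\begin{definition}\label{def:rank}
Let $\cA=\{C_1,\dots,C_n\}$ be a cover of a finite group $G$, where $C_i$ is a left coset of $H_i$. Set $\Omega_i:=G/H_i$, regarded as disjoint sets, let $\alpha:=(H_1,\dots,H_n)$ and $\beta:=(C_1,\dots,C_n)$, and let $X:=G\alpha$ and $Y:=G\beta$ be their orbits. The \emph{rank} of $\cA$ is
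\[\rk(\cA):=r(X,1)+r(Y,1).\]
\end{definition}

Note that $C_i=\{g:g\alpha_i=\beta_i\}$. To say that $\cA$ is a cover is therefore to say that every $x\in X$ agrees with every $y\in Y$ in some coordinate.

\begin{theorem}\label{thm:rank}
If $\cA$ is a minimal cover of size $n$ of a finite group, then
\[2+2\log\per(\cA)\le\rk(\cA)\le2^n.\]
\end{theorem}

We will use two known results. The first is a special case of the theorem of Lettl and Sun~\cite{LS} (see also Szegedy~\cite{Sz}); its proof is recalled in the appendix.

\begin{theorem}[Lettl and Sun]\label{thm:LS}
If the union of $i$ cosets in an abelian group of order $p^m$, where $p$ is prime, misses exactly one element, then $i\ge m(p-1)$.
\end{theorem}

\begin{theorem}[{Sambale~\cite[Theorem 1]{Sam}}]\label{thm:Sam}
If $i$ cosets do not cover a finite group $G$, then they miss at least $2^{-i}|G|$ elements.
\end{theorem}

\subsection{An outline of the proofs}

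A coset with a large share in $S$ is likely to contain a few random points of $S$, and these already generate a large part of it. This reduces Theorem~\ref{thm:share} to counting the subgroups of a small quotient. We choose $S$ to be a product over the primes, so that each prime can be treated separately, and only the prime $2$ turns out to matter (Section~\ref{sec:share}). To count covers, we then reveal their members in order of decreasing share. Greedy orderings were used in~\cite[Lemma 6.2]{BBMST} to count the residues once the moduli are known; here they control the subgroups as well (Section~\ref{sec:abelian}).

The upper bound in Theorem~\ref{thm:rank} is a short argument with the multilinear polynomials that Sambale used to prove Theorem~\ref{thm:Sam}. For the lower bound we pass from $G$-invariant labellings to arbitrary ones along a chain of subgroups, chosen so that a step of index $m$ gains at least $2\log m$ dimensions (Section~\ref{sec:rank}).

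Any finite set of minimal covers of a group is lifted from a single finite quotient. In proving upper bounds we may therefore assume that the group is finite.

\section{Cosets with a large share}\label{sec:share}

In this section we prove Theorem~\ref{thm:share}. Implicit constants may depend on $d$, but on nothing else.

\subsection{A sampling lemma}

Say that a finite group $G$ has \emph{width at most $h$} if, among any $h+1$ elements, one lies in the subgroup generated by the others. This holds whenever $h\ge\log|G|$. By the Burnside basis theorem, it holds with $h=d$ for an abelian $p$-group with $d$ generators. The next lemma uses a leave-one-out argument of a familiar type (cf.~\cite{GW}).

\begin{lemma}\label{lem:sample}
Let $G$ be a finite group of width at most $h$, let $\emptyset\ne S\subseteq G$, and let $\eps>0$. Suppose that every subgroup of order at least $\eps|S|/(2h+2)$ is contained in at most $T$ subgroups. Then at most $(2h+2)\,\eps^{-(h+1)}\,T$ cosets have share at least $\eps$ in $S$.
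\end{lemma}

\begin{proof}
Choose $x_0,\dots,x_h\in S$ uniformly and independently, and let $\G$ be the subgroup generated by $x_0^{-1}x_1,\dots,x_0^{-1}x_h$. Say that a coset is \emph{caught} if it contains $x_0\G$ and $|\G|\ge\eps|S|/(2h+2)$. At most $T$ cosets are caught, so it suffices to show that a coset $C$ with share at least $\eps$ is caught with probability at least $\eps^{h+1}/(2h+2)$.

With probability at least $\eps^{h+1}$ all of the points lie in $C$, and then $x_0\G\subseteq C$. Condition on this event, and choose a further independent uniform point $x_{h+1}\in C\cap S$. One of $x_0^{-1}x_1,\dots,x_0^{-1}x_{h+1}$ lies in the subgroup generated by the others, so by symmetry $x_{h+1}\in x_0\G$ with probability at least $1/(h+1)$. In other words, the random variable $|x_0\G\cap S|/|C\cap S|\in[0,1]$ has mean at least $1/(h+1)$. It is therefore at least $1/(2h+2)$ with probability at least $1/(2h+2)$, and in that case $C$ is caught.
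\end{proof}

\subsection{Counting subgroups}

The \emph{profile} of a finite abelian $p$-group $Q$ is the non-increasing sequence $\ell_j:=\dim_{\F_p}(p^{j-1}Q/p^jQ)$, $j\ge1$. The profiles of its subgroups are the non-increasing sequences with $0\le u_j\le\ell_j$. By Birkhoff's formula (see~\cite{B}), the number of subgroups with profile $(u_j)$ is
\[N(u)=\prod_{j\ge1}p^{u_{j+1}(\ell_j-u_j)}\binom{\ell_j-u_{j+1}}{u_j-u_{j+1}}_{\!p}.\]
The Gaussian coefficient $\binom ab_p$ lies between $p^{b(a-b)}$ and $4p^{b(a-b)}$, and equals $1$ when $b=0$. Hence
\begin{equation}\label{eq:birkhoff}
\prod_jp^{u_j(\ell_j-u_j)}\le N(u)\le4^{u_1}\prod_jp^{u_j(\ell_j-u_j)}.
\end{equation}
Write $s(Q)$ for the number of subgroups of $Q$.

\begin{lemma}\label{lem:subgroups}
Let $Q$ be a finite abelian group, and set $L:=\log|Q|$.
\begin{itemize}
\item[$(a)$] If $Q$ is a $p$-group with $d\ge2$ generators, then $s(Q)=O\big(|Q|^\theta(L+1)^\kappa\big)$.
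\item[$(b)$] In general, $s(Q)\le2^{L^2/4+3L}$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $\lfloor\ell^2/4\rfloor/\ell$ is strictly increasing. Thus, for integers $1\le\ell\le d$ and $0\le u\le\ell$, we have $u(\ell-u)\le\theta\ell$, and $u(\ell-u)\le\theta\ell-1/d$ unless $u$ is \emph{central}, that is, equal to $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$. A profile $(u_j)$ is determined by the numbers $k_u:=|\{j:\ell_j\ge1,\ u_j=u\}|$, whose sum is fixed and at most $L$. Once the non-central $k_u$ are chosen, there are at most $(L+1)^\kappa$ choices for the others. So~\eqref{eq:birkhoff} gives
\[s(Q)\le4^d\,|Q|^\theta\,(L+1)^\kappa\Big(\sum_{k\ge0}2^{-k/d}\Big)^{d},\]
which proves $(a)$. Since $s$ is multiplicative over the Sylow subgroups, it is enough to prove $(b)$ when $|Q|=p^m$. There are then at most $\prod_j(\ell_j+1)\le2^m$ profiles, and $N(u)\le4^mp^{m^2/4}\le2^{2L+L^2/4}$ for each of them.
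\end{proof}

\subsection{A product set that is not covered}

We next deduce from Theorem~\ref{thm:LS} a density bound, of the form obtained by Alon and F\"uredi~\cite{AF} for hyperplanes.

\begin{lemma}\label{lem:hole}
Suppose that $i$ cosets do not cover a finite abelian $p$-group $P$, and write $i=a(p-1)+b$ with $0\le b<p-1$. Then the uncovered set has density $\rho\ge(p-b)p^{-a-1}$. In particular,
\begin{equation}\label{eq:density}
\rho\ge p^{-i/(p-1)},\qquad\rho\ge1-i/p\qquad\text{and}\qquad\rho\ge2p^{-a-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the uncovered set, and let $P=P_0>\dots>P_m=0$ be a chain with steps of index $p$. Set $Q_0:=P$. Given a coset $Q_{j-1}$ of $P_{j-1}$ that meets $R$, let $t_j$ be the number of cosets of $P_j$ in $Q_{j-1}$ that meet $R$, and let $Q_j$ be one of these with fewest points of $R$. Then $\rho\ge\prod_j(t_j/p)$.

Adding the $t_j-1$ rejected cosets at every step, we cover everything except the point $Q_m$. By Theorem~\ref{thm:LS}, we have $i+\sum_j(t_j-1)\ge m(p-1)$, that is, $\sum_j(p-t_j)\le i$. Moving two of the $t_j$ further apart, keeping their sum, decreases their product. We may therefore assume that all but at most one of them lie in $\{1,p\}$, and this gives the stated bound. The inequalities~\eqref{eq:density} follow, the first by the convexity of $b\mapsto p^{-b/(p-1)}$.
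\end{proof}

\begin{lemma}\label{lem:product}
Let $G=\prod_pG_p$ be a finite abelian group, written as the product of its Sylow subgroups, and let $\cB$ be a collection of $i$ cosets that does not cover $G$. Then there are integers $i_p\ge0$ with sum $i$, and an uncovered set $S=\prod_pS_p$, such that the density $\rho_p$ of $S_p$ in $G_p$ satisfies~\eqref{eq:density} with $i_p$ in place of $i$.
\end{lemma}

\begin{proof}
Fix an uncovered point $x$. Each $C\in\cB$ is a product of cosets $C_p\subseteq G_p$, so we may assign to it a prime $p$ with $x_p\notin C_p$. Let $i_p$ be the number of cosets $C$ to which $p$ is assigned, and obtain $S_p$ from $G_p$ by removing the corresponding $C_p$. Since $x_p\in S_p$, Lemma~\ref{lem:hole} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:share}]
Take $S$ from Lemma~\ref{lem:product}, and set $\sigma:=2d+3$. Let $Z$ be the sum, over all cosets in $G$, of the $\sigma$th power of the share in $S$. It suffices to prove that $Z=O\big(2^{\theta i}(i+1)^\kappa\big)$. Observe that $Z=\prod_pZ_p$, where $Z_p$ is the same sum for $S_p\subseteq G_p$.

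We bound $Z_p$ in two ways. First, a subgroup of $G_p$ of order at least $\eps|S_p|/(2d+2)$ has index at most $(2d+2)/(\eps\rho_p)$. So Lemmas~\ref{lem:sample} and~\ref{lem:subgroups}$(a)$ show that, for $0<\eps\le1$, the number of cosets with share at least $\eps$ in $S_p$ is
\[O\Big(\eps^{-(d+2+\theta)}\rho_p^{-\theta}\big(1+\log(1/\rho_p)\big)^\kappa\Big).\]
Since $d+2+\theta\le\sigma-1$, we may sum over dyadic ranges of the share. Using $\rho_p^{-1}\le p^{i_p/(p-1)}\le2^{i_p}$, we obtain
\begin{equation}\label{eq:Zp1}
Z_p\le K'p^{\theta i_p/(p-1)}(i_p+1)^\kappa
\end{equation}
for some $K'=K'(d)\ge1$. Second, suppose that $i_p\le p/2$, so that $\rho_p\ge1/2$. There are at most $p^{ad}$ subgroups of index $p^a$ in $G_p$. The shares of the cosets of any one of them have sum $1$, and are at most $2p^{-a}$. Hence
\begin{equation}\label{eq:Zp2}
Z_p\le1+\sum_{a\ge1}p^{ad}(2p^{-a})^{\sigma-1}\le1+2^\sigma p^{-2}.
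\end{equation}

By~\eqref{eq:Zp2}, the odd primes with $i_p\le p/2$ contribute a bounded factor to $Z$. Set $j:=i-i_2$. There are at most $\sqrt{2j}$ other odd primes, since $w$ distinct odd primes have sum at least $w^2$. As $p^{1/(p-1)}\le\sqrt3$ for $p\ge3$, it follows from~\eqref{eq:Zp1} that these contribute at most
\[\big(K'(j+1)\big)^{\sqrt{2j}}\,3^{\theta j/2}=O(2^{\theta j}),\]
where we used $\theta>0$ and $\sqrt3<2$. Finally, $Z_2\le K'2^{\theta i_2}(i+1)^\kappa$, and the theorem follows.
\end{proof}

\section{Frames and the proofs of the lower bounds}\label{sec:frames}

Fix a chain $G=\G_0>\dots>\G_{n-1}$ with steps of index $2$, and elements $x_i\in\G_{i-1}\setminus\G_i$. A subgroup is \emph{admissible at step $i$} if it contains $\G_i$ but not $\G_{i-1}$. A \emph{frame} is a collection
\[\big\{x_1H_1,\dots,x_{n-1}H_{n-1},\G_{n-1}\big\}\]
in which each $H_i$ is admissible at step $i$.

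\begin{lemma}\label{lem:frame}
Every frame is a minimal cover of size $n$. For a fixed chain, different sequences $(H_i)$ give different covers.
\end{lemma}

\begin{proof}
A frame is a cover because $x_iH_i\supseteq\G_{i-1}\setminus\G_i$, and the identity lies only in $\G_{n-1}$. To find a point that lies only in $x_iH_i$, start with $y:=x_i$. For $l<i$ we have $y\in H_l$, so $y\notin x_lH_l$. Now, for $j=i+1,\dots,n-1$ in turn, replace $y$ by $yx_j$ if $y\in x_jH_j$. This moves $y$ out of $x_jH_j$, and does not affect its membership of the earlier cosets, since $x_j\in H_l$ for all $l<j$. The final point lies in $x_i\G_i$, so it also avoids $\G_{n-1}$. The last statement holds because a subgroup is admissible at no more than one step.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lattice}]
For $i=ad+b$ with $1\le b\le d$, let $\G_i:=(2^{a+1}\Z)^b\times(2^a\Z)^{d-b}$. By duality, the subgroups admissible at step $i$ correspond to those subgroups of
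\[Q:=(\Z/2^{a+1}\Z)^b\times(\Z/2^a\Z)^{d-b}\]
that contain an element whose $b$th coordinate is odd. There are $(a+1)^\kappa$ profiles with $u_1,\dots,u_a$ central and $u_{a+1}=1$, and by~\eqref{eq:birkhoff} each is the profile of at least $2^{\theta ad}$ subgroups of $Q$. Each of these subgroups has an element of order $2^{a+1}$, one of whose first $b$ coordinates must be odd. By symmetry, at least a $1/d$ proportion of them are of the required kind. So there are at least $d^{-2}2^{\theta(i-d)}i^\kappa$ admissible subgroups at step $i$. Multiplying over $1\le i<n$ gives the bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:abelian}]
Let $G:=\F_2^{n-1}$, and let $\G_i$ consist of the vectors whose first $i$ coordinates vanish. At step $i$ there are at least $s(\F_2^{i-1})\ge2^{\lfloor(i-1)^2/4\rfloor}$ admissible subgroups. This gives at least $2^{n^3/12-O(n^2)}$ frames, all with trivial kernel, and $G$ has fewer than $2^{n^2}$ automorphisms.
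\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:period} and~\ref{thm:free}]
Take $H_i:=\G_i$ for every $i$. Suppose first that $G$ is the automorphism group of the rooted binary tree of depth $n-1$, and that the $\G_i$ are the stabilizers of the vertices on a path from the root to a leaf. Then the kernel is trivial, and so the period is $|G|=2^{2^{n-1}-1}$.

If $G=F_d$, then $\G_i$ is free of rank $(d-1)2^i+1$, so there are at least $2^{(d-1)2^i}$ choices for $\G_{i+1}$. Different chains give different covers, and the bound follows.
\end{proof}

\section{Counting covers of abelian groups}\label{sec:abelian}

If we revealed a cover one coset at a time, we could guarantee only a share of $1/n$, and we would lose a power of $n!$. To avoid this, we reveal the cosets in batches.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
It remains to prove the upper bound for a finite abelian group $G$ with $d$ generators. For each collection $\cB$ of cosets that does not cover $G$, fix a set $S(\cB)$ as in Theorem~\ref{thm:share}.

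Let $\cA$ be a minimal cover of size $n$, and suppose that we have revealed a collection $\cB\subsetneq\cA$ of size $i$, starting with $\cB=\emptyset$. By minimality, $S(\cB)$ is defined, and it is covered by $\cA\setminus\cB$. Let $s_1\ge s_2\ge\cdots$ be the shares in $S(\cB)$ of the members of $\cA\setminus\cB$. Their sum is at least $1$, so $s_k\ge1/(2k^2)$ for some $k$. We reveal the $k$ cosets with the largest shares as the next batch, and continue until all of $\cA$ is revealed.

Given $\cB$ and $k$, the number of possible batches is at most
\[\Big(K(2k^2)^{2d+3}\,2^{\theta i}(i+1)^\kappa\Big)^k\le\prod_{j=i}^{i+k-1}KL\,2^{\theta j}(j+1)^\kappa,\]
where $L:=\sup_{k\ge1}(2k^2)^{2d+3}2^{-\theta(k-1)/2}<\infty$. There are at most $2^n$ sequences of batch sizes, and therefore
\[c_n(G)\le(2KL)^n\,2^{\theta n(n-1)/2}\,(n!)^\kappa,\]
as required.
\end{proof}

For the next two bounds, batches of size one are enough.

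\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By Tomkinson's theorem~\cite{T} we have $|G|\le n!$, so there are at most $(n!)^2$ choices for $G$, and $G$ has width at most $h:=\lceil\log n!\rceil$. After $i<n$ cosets have been revealed, the uncovered set has density at least $2^{-i}$, by Theorem~\ref{thm:Sam}, and one of the remaining cosets has share at least $1/n$ in it. By Lemmas~\ref{lem:sample} and~\ref{lem:subgroups}$(b)$, the number of choices for this coset is at most
\[(2h+2)\,n^{h+1}\max\big\{s(Q):|Q|\le(2h+2)n2^i\big\}\le2^{i^2/4+O(n\log^2n)},\]
where the maximum is over abelian groups $Q$. Multiplying over $i<n$ completes the proof.
\end{proof}

\subsection{The integers}

Let us show how the upper bound in~\eqref{eq:Z}, which is the main difficulty in~\cite{BBMST}, follows from Lemma~\ref{lem:product}. Let $D(i)$ be the largest number of divisors of an integer $\prod p^{a_p}$ with $\sum a_p(p-1)\le i$. We claim that
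\begin{equation}\label{eq:Znew}
c_n(\Z)\le e^{O(n\log^2n)}\prod_{i<n}D(i).
\end{equation}
Indeed, work in a finite cyclic group, suppose that $i$ progressions have been revealed, take $S$ from Lemma~\ref{lem:product}, and set $a_p:=\lfloor i_p/(p-1)\rfloor$. One of the remaining progressions has share at least $1/n$ in $S$; let its modulus be $\prod p^{e_p}$. If $e_p>a_p$, then by~\eqref{eq:density} its $p$-component has share at most $2^{a_p-e_p}$ in $S_p$, and also share at most $1/(p-n)$ if $p>n$. The modulus is therefore a divisor of $\prod p^{a_p}$ multiplied by at most $\log n$ primes, each at most $2n$. This leaves at most $D(i)(2n)^{\log n}$ moduli, and at most $n$ residues for each, which proves~\eqref{eq:Znew}. The estimate $\ln D(i)\le(2\sqrt\tau+o(1))(i/\ln i)^{1/2}$ of~\cite[Lemma 6.3]{BBMST} now gives the upper bound in~\eqref{eq:Z}.

\section{The rank of a cover, and the proof of Theorem~\ref{thm:period}}\label{sec:rank}

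In this section we prove Theorem~\ref{thm:rank}, which immediately implies the upper bound in Theorem~\ref{thm:period}. The induction requires a slightly more general object than a cover.

\begin{definition}
A \emph{configuration} for a finite group $A$ consists of actions of $A$ on disjoint finite sets $\Omega_1,\dots,\Omega_n$, and non-empty $A$-invariant sets $X,Y\subseteq\prod_i\Omega_i$, such that every $x\in X$ agrees with every $y\in Y$ in some coordinate. A point $\omega\in\Omega_i$ is \emph{essential} if some $x\in X$ and $y\in Y$ have $x_i=y_i=\omega$ and agree nowhere else. For $B\le A$, set
\[\Phi(B):=r(X,B)+r(Y,B).\]
\end{definition}

We always have
\begin{equation}\label{eq:upper}
2\le\Phi(B)\le2^n.
\end{equation}
The lower bound comes from the constant functions. For the upper bound, note that $\dim V(X,u)$ and $\dim V(Y,u)$ are the dimensions of the subspaces of $(\R^2)^{\otimes n}$ spanned by the vectors $\bigotimes_i(1,u(x_i))$, $x\in X$, and $\bigotimes_i(u(y_i),-1)$, $y\in Y$, respectively. These subspaces are orthogonal, since $\prod_i(u(y_i)-u(x_i))=0$.

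Definition~\ref{def:rank} associates a configuration to each cover. If the cover is minimal, then for every $y\in Y$ and $i\in[n]$ some $x\in X$ agrees with $y$ only in coordinate $i$, and similarly with $X$ and $Y$ exchanged. In particular, every point is essential. Taking $u$ to be the indicator function of $\{y_1,\dots,y_n\}$, we see that the $n$ functions $x\mapsto u(x_i)$ are independent. The same holds on $Y$, so
\begin{equation}\label{eq:2n}
\Phi(1)\ge2n.
\end{equation}
Note also that exchanging $X$ and $Y$ corresponds to replacing each $C_i$ by $C_i^{-1}$.

By~\eqref{eq:upper}, only the lower bound in Theorem~\ref{thm:rank} remains. For the rest of the section, let $G$ be a group of least order that has a minimal cover for which this bound fails. Clearly $G\ne1$, and any such cover has trivial kernel.

\subsection{Refining a labelling}

The following lemma is the main step of the proof.

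\begin{lemma}\label{lem:refine}
In any configuration for a group $A$ with $|A|<|G|$, there is a subgroup $B\le A$ that fixes every essential point and satisfies
\begin{equation}\label{eq:refine}
\Phi(B)\ge\Phi(A)+2\log|A:B|.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that if $A$ moves an essential point, then~\eqref{eq:refine} holds for some proper subgroup $B$, since we may then repeat the argument with $B$ in place of $A$.

Define the \emph{pattern} of a pair $(x,y)\in X\times Y$ to be the set of $A$-orbits that contain both $x_i$ and $y_i$ for some $i$. If the only agreement of a pair is at a point moved by $A$, then its pattern contains no orbit of size one. We may therefore choose a pair $(x,y)$ whose pattern contains no orbit of size one, and is minimal under inclusion among all patterns. Let $I:=\{i:Ax_i=Ay_i\}$.

For $i\in I$, the set $\{a\in A:ax_i=y_i\}$ is a coset of a proper subgroup of $A$. These cosets cover $A$, since $ax$ always agrees with $y$ somewhere. Take a minimal subcover, indexed by $J\subseteq I$, and let $B<A$ be its kernel. The configuration of this subcover consists of the projections $X'$ and $Y'$ of the orbits $Ax$ and $Ay$ to the coordinates in $J$. By our choice of $G$,
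\[r(X',1)+r(Y',1)\ge2+2\log|A:B|.\]
So it is enough to prove that
\begin{equation}\label{eq:increment}
r(X,B)\ge r(X,A)+r(X',1)-1,
\end{equation}
since the same inequality for $Y$ then follows by symmetry.

Let $u$ be an $A$-invariant labelling that attains $r(X,A)$ and takes different values on different orbits. Let $v$ be a labelling that attains $r(X',1)$ and vanishes outside the orbits $Ax_i$, $i\in J$. Then $u_\eps:=u+\eps v$ is $B$-invariant. For $z\in X$, set
\[P(z):=\prod_{i\notin I}\big(u(z_i)-u(y_i)\big).\]
If $P(z)\ne0$, then the pattern of $(z,y)$ is contained in that of $(x,y)$, and so is equal to it. In this case $u(z_i)=u(y_i)$ for every $i\in I$. Hence, for every $J'\subseteq J$, $z\in X$ and $\eps\ne0$,
\[P(z)\prod_{i\in J'}v(z_i)=\eps^{-|J'|}P(z)\prod_{i\in J'}\big(u_\eps(z_i)-u(y_i)\big).\]
The right-hand side is a multilinear polynomial in the numbers $u_\eps(z_i)$, because $u_\eps=u$ on $\Omega_i$ for $i\notin I$. Thus the space $W$ spanned by the functions on the left is contained in $V(X,u_\eps)$. As $\eps\to0$, the monomials spanning $V(X,u_\eps)$ converge to those spanning $V(X,u)$. Since linear independence is an open condition, for small $\eps\ne0$ we have
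\[r(X,B)\ge\dim V(X,u_\eps)\ge\dim\big(V(X,u)+W\big).\]
On the orbit $Ax$, every function in $V(X,u)$ is constant, and $P$ is a non-zero constant. The restriction of $W$ to this orbit therefore has dimension $r(X',1)$, and so $W$ has dimension at least $r(X',1)-1$ modulo $V(X,u)$. This proves~\eqref{eq:increment}.
\end{proof}

Given a cover of $G$, call a proper subgroup $B<G$ \emph{good} if $\Phi(B)\ge2+2\log|G:B|$. A counterexample has no good subgroup. Indeed, only the identity fixes all of its essential points, so Lemma~\ref{lem:refine}, applied to a good subgroup, would give $\Phi(1)\ge2+2\log|G|$.

Now enlarge each member of a counterexample to a coset of a maximal subgroup, and pass to a minimal subcover. Labellings of the new configuration can be pulled back to the old one, so $\Phi$ does not increase, and there is still no good subgroup. The new kernel is trivial, since otherwise it would be good, by our choice of $G$. So the new cover is also a counterexample. We fix this cover, whose subgroups $H_1,\dots,H_n$ are all maximal, and use the notation of Definition~\ref{def:rank}. Set $m_i:=|\Omega_i|$ and $m:=\min_im_i$, and note that $2\le m\le n$.

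\subsection{Splitting off a coordinate}

For $j\in[n]$, let $N_j$ be the largest normal subgroup of $H_j$ that is contained in every $H_i$. Equivalently, $N_j$ is the pointwise stabilizer in $H_j$ of the orbits $H_j\alpha_i$, $i\in[n]$.

\begin{lemma}\label{lem:split}
The following hold for every $j\in[n]$.
\begin{itemize}
\item[$(a)$] If $N_j=1$, then $n<2\log m_j$.
\item[$(b)$] If the action of $G$ on $\Omega_j$ is faithful and $2$-transitive, and is equivalent to its action on $\Omega_i$ for some $i\ne j$, then $n<2\log m_j$.
\item[$(c)$] If $m_j=m$ and $L\le H_j$, then no left coset of $L$ is covered by those $C_i$ for which $L$ is transitive on $\Omega_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X^+$ and $X^-$ be obtained from $\{x\in X:x_j=\alpha_j\}$ and $\{x\in X:x_j\ne\alpha_j\}$ by deleting coordinate $j$, and define $Y^+$ and $Y^-$ in the same way, using the same point $\alpha_j$. Let $B\le H_j$. Labelling $\Omega_j$ by the indicator function of $\alpha_j$, and the other sets by a generic $B$-invariant function, we see that
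\[\Phi(B)\ge\big(r(X^+,B)+r(Y^-,B)\big)+\big(r(X^-,B)+r(Y^+,B)\big).\]
Now $(X^+,Y^-)$ is a configuration for $H_j$. For each $i\ne j$, some $y\in Y$ agrees with $\alpha$ only in coordinate $i$, so every point of $H_j\alpha_i$ is essential in this configuration. By Lemma~\ref{lem:refine}, there is $B\le N_j$ for which the first bracket is at least $2+2\log|H_j:B|$. As $B$ is not good, the second bracket is less than $2\log m_j$, and therefore
\begin{equation}\label{eq:split}
r(X^-,N_j)<2\log m_j-1.
\end{equation}

To prove $(a)$, fix $y\in Y$ with $y_j=\alpha_j$. For each $i\ne j$, some $x\in X$ agrees with $y$ only in coordinate $i$, and this $x$ gives an element of $X^-$. As in~\eqref{eq:2n}, it follows that $r(X^-,1)\ge n-1$, and $(a)$ follows from~\eqref{eq:split}.

For $(b)$, identify $\Omega_i$ with $\Omega_j$. Since $C_i\ne C_j$, we have $\alpha_i\ne\alpha_j$ or $\beta_i\ne\beta_j$. Exchanging $X$ and $Y$ if necessary, we may assume the former. Then $H_j\alpha_i$ consists of all points other than $\alpha_j$, so $N_j=1$, and we apply $(a)$.

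For $(c)$, suppose that $gL$ is covered in this way, and let $J$ index a minimal subcover. Note that $j\notin J$. Each $C_i$ with $i\in J$ contains a $1/m_i$ proportion of $gL$, so $|J|\ge m$. For each $i\in J$ there is $l_i\in L$ such that, among the coordinates in $J$, the vector $gl_i\alpha$ agrees with $\beta$ only at $i$. Choose $g'\notin H_j$, and set $y:=g'g^{-1}\beta$. The vectors $g'l_i\alpha$ give elements of $X^-$, and they have the same agreements with $y$. For $i\in J$ we have $H_j\alpha_i=\Omega_i$, so $N_j$ acts trivially on $\Omega_i$. The indicator function of $\{y_i:i\in J\}$ is therefore $N_j$-invariant, and it shows that $r(X^-,N_j)\ge m$. This contradicts~\eqref{eq:split}, since $m\ge2\log m-1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:rank}}

We will reduce to the groups in the following theorem.

\begin{theorem}[{Mar\'oti~\cite[Corollary 1.4]{M}}]\label{thm:maroti}
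A primitive permutation group of degree $m$ and order greater than $2^{m-1}$ either contains $A_m$, or is one of the following $24$ groups, in its natural action unless another is indicated:
\begin{itemize}
\item[$(i)$] $\AGL(3,2)$, $\AGL(4,2)$, $2^4{:}A_7$, $\PSL(2,8)$, $\mathrm{PGL}(2,q)$ for $q=5,7,9$, $\mathrm{P\Gamma L}(2,q)$ for $q=8,9$, $M_k$ for $k=10,11,12,23,24$, and $M_{11}$ on $12$ points;
\item[$(ii)$] $\mathrm{A\Gamma L}(1,8)$, $\PSL(2,5)$, $\PSL(2,7)$, and $S_6$ on $10$ points;
\item[$(iii)$] $\AGL(1,5)$, $\AGL(2,3)$, $\PSL(3,3)$, $\PSL(4,2)$ and $\PSL(3,2)$.
\end{itemize}
\end{theorem}

Every group that satisfies the hypothesis is thus $2$-transitive. Except in case $(iii)$, the stabilizer of a point is moreover primitive on the remaining points. Indeed, the groups in $(i)$ are $3$-transitive, as are $A_m$ and $S_m$ for $m\ge5$. In the other cases $m-1$ is prime, apart from $S_6$ on $10$ points, where the stabilizer is $S_3\wr S_2$ in its primitive product action.

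\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We may assume that $m_1=m$. Let $L$ be the kernel of the action of $G$ on $\Omega_1$, and suppose that $L\ne1$. Each $H_i$ is maximal, so $L$ acts on each $\Omega_i$ either trivially or transitively. The second case occurs, because the cover has trivial kernel. By minimality, the cosets $C_i$ of the first kind do not cover $G$, and so they miss a whole coset of $L$. This contradicts Lemma~\ref{lem:split}$(c)$.

Thus $G$ is a primitive permutation group on $\Omega_1$. By~\eqref{eq:2n}, and since our cover is a counterexample,
\begin{equation}\label{eq:large}
|G|>2^{n-1}\ge2^{m-1},
\end{equation}
so Theorem~\ref{thm:maroti} applies. In particular $m\ge3$. We consider three cases.

\medskip
\noindent\textbf{Case 1:} $m=3$.
\medskip

Here $G=S_3$ and $n=3$, so the cover is a partition into three sets $\{g:g\alpha_i=\beta_i\}$, where we identify each $\Omega_i$ with $\{0,1,-1\}$. Any two of these sets are disjoint, so they have the same $\alpha_i$ or the same $\beta_i$. It follows that all of the $\alpha_i$ are equal or all of the $\beta_i$ are equal. By symmetry, we may assume that $X$ consists of the six permutations of $(0,1,-1)$. The functions $1$, $x_1$, $x_2$, $x_1x_2$ and $x_1x_3$ are independent on $X$, and $r(Y,1)\ge3$. Hence $\Phi(1)\ge8>2+2\log6$, a contradiction.

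\medskip
\noindent\textbf{Case 2:} $m\ge4$, and $H_1$ is primitive on $\Omega_1\setminus\{\alpha_1\}$.
\medskip

Since $n\ge m\ge2\log m$, Lemma~\ref{lem:split}$(a)$ gives $N_1\ne1$. As $N_1$ is normal in $H_1$, it is transitive on $\Omega_1\setminus\{\alpha_1\}$. By Lemma~\ref{lem:split}$(b)$, no $H_i$ with $i\ne1$ is equal to $H_1$, so each of these subgroups moves $\alpha_1$. Each also contains $N_1$, and so is transitive on $\Omega_1$. Therefore $G=H_iH_1$, and $H_1$ is transitive on $\Omega_i$, for every $i\ne1$. Any left coset of $H_1$ other than $C_1$ now contradicts Lemma~\ref{lem:split}$(c)$.

\medskip
\noindent\textbf{Case 3:} $G$ is one of the five groups in Theorem~\ref{thm:maroti}$(iii)$.
\medskip

The first four have degrees $5$, $9$, $13$ and $15$, and orders $20$, $432$, $5616$ and $20160$. For these,~\eqref{eq:large} forces $n=m$, so every $H_i$ has index $m$. Each of the four groups has at most two conjugacy classes of maximal subgroups of index $m$. The group $\PSL(3,2)$ has three classes of maximal subgroups in all, of indices $7$, $7$ and $8$, and for it $n\ge7$. In every case, each action $\Omega_i$ is faithful and $2$-transitive, and $n\ge2\log m_i$. Since $n>3$, two of these actions are equivalent, which contradicts Lemma~\ref{lem:split}$(b)$.
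\end{proof}

\section{Proof of Theorem~\ref{thm:free}}

The lower bound was proved in Section~\ref{sec:frames}, so only the two upper bounds remain.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Theorem~\ref{thm:period}, a minimal cover of $F_d$ of size $n$ is determined by a group $G$ of order at most $2^{2^{n-1}-1}$, a cover of $G$, and the images in $G$ of the $d$ generators. The number of choices for the first two is bounded in terms of $n$, and this gives the second upper bound.

For the first, let $G$ be a finite group with $d$ generators. Order a minimal cover of $G$ so that, for each $0\le i<n$, the coset $C_{i+1}$ has share at least $1/t$ in the set $R_i$ not covered by $C_1,\dots,C_i$, where $t:=n-i$. Let $H_{i+1}$ be the subgroup of $C_{i+1}$, and let $L_i$ be the largest normal subgroup of $G$ contained in $H_1,\dots,H_i$. By Theorem~\ref{thm:Sam}, and since $R_i$ is a union of cosets of $L_i$, we have
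\[|G:H_{i+1}|\le t2^i\qquad\text{and}\qquad|L_i:L_i\cap H_{i+1}|\le t.\]
Thus $L_i/L_{i+1}$ acts faithfully on at most $t2^i$ points, with orbits of size at most $t$, and so $\log|L_i:L_{i+1}|\le t^22^i$. Summing over the earlier steps, we obtain
\[\log|G:L_i|\le\sum_{k\ge1}(t+k)^22^{i-k}\le11t^22^i=:h.\]

Given $C_1,\dots,C_i$, we choose $C_{i+1}$ in two stages. First we choose $C_{i+1}L_i$, which has share at least $1/t$ in $R_i$. We apply Lemma~\ref{lem:sample} in the group $G/L_i$, which has width at most $h$. The subgroups to be considered have index at most $b:=(2h+2)t2^i=2^{O(n)}$. Such a subgroup lies in at most $b^{\log b}$ subgroups, since each of these is generated by it and at most $\log b$ of its cosets. So there are $2^{O(t^32^i+n^2)}$ choices for $C_{i+1}L_i$.

This determines the group $H_{i+1}L_i$, which by Schreier's lemma has at most $dt2^i$ generators. The subgroup $H_{i+1}$ has index at most $t$ in it, and so is a point stabilizer in an action on $t$ points. There are therefore at most $t\,(t!)^{dt2^i}$ choices for $C_{i+1}$. All of the implicit constants are absolute, so
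\[\log c_n(G)=O\bigg(\sum_{t=1}^n\big(dt^32^{n-t}+n^2\big)\bigg)=O(d2^n),\]
as required.
\end{proof}

\appendix

\section{Proof of the Lettl--Sun theorem for $p$-groups}

For completeness we include a proof of Theorem~\ref{thm:LS}, following the method of~\cite{LS}.

\begin{proof}
Let $P$ be the group, and translate so that the cosets $a_j+H_j$, $j\in[i]$, miss only $0$. For each $j$, choose a character $\chi_j$ of $P$ that is trivial on $H_j$ but not at $a_j$. After replacing $\chi_j$ by a power, we may assume that $\zeta_j:=\chi_j(a_j)$ has order $p$. The function $\prod_j(\chi_j(x)-\zeta_j)$ vanishes for $x\ne0$, so
\[\prod_{j=1}^i(1-\zeta_j)=\sum_{x\in P}\prod_{j=1}^i\big(\chi_j(x)-\zeta_j\big).\]
Expanding the product and using the orthogonality of characters, we see that the right-hand side is divisible by $p^m$ in the ring of integers of the $p$th cyclotomic field. Each factor on the left has $p$-adic valuation $1/(p-1)$, and hence $i\ge m(p-1)$.
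\end{proof}

\end{document}
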